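# Mutual recoil of two expanding atomic clouds and the interspecies scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two atomic species released from displaced traps push each other apart in time of flight. Wacker *et al.* used this effect in a ³⁹K–⁸⁷Rb mixture to estimate the interspecies background scattering length from an empirical fit. We derive the recoil from the many-body Schrödinger equation in the limit of large initial separation $d$. For any fixed atom numbers, it is the sum of a mean-field term proportional to $d^{-3}$ and a collisional term proportional to $d^{-2}$. Both coefficients follow from two-body scattering data and single-species velocity distributions. The proof covers repulsive interactions of any strength and weak interspecies attraction. For a single pair with $s$-wave interactions we obtain an exact formula at finite separation that also holds near resonance. The two terms cancel at a negative scattering length, which gives a null method for the background scattering length that needs no atom number calibration.

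## I. Introduction

Experiments with tunable quantum mixtures depend on a calibration of the interspecies scattering length $a$. The pole and the zero crossing of a Feshbach resonance can be located spectroscopically, but they do not fix the overall scale of $a$.

Wacker *et al.* [1] produced dual condensates of ³⁹K and ⁸⁷Rb and measured a resonance position of 117.56(2) G and a width of 1.21(5) G. They inferred a background value $a_{\rm bg}=28.5\,a_0$ by fitting two straight lines to the separation of the expanded clouds as a function of the miscibility parameter. A model of the expansion was left open. Lee *et al.* [2] later simulated it with coupled Gross–Pitaevskii and collisionless Boltzmann equations. They reproduced the shifts with an adjusted trap offset and found no sharp feature at the miscibility threshold. Mean-field simulations have also been carried out for ⁴¹K–⁸⁷Rb [3–5]. These treatments are numerical, and they omit elastic scattering into empty modes, which lies outside Gross–Pitaevskii theory [6].

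Here we replace the empirical fit by a law derived from the full many-body dynamics. For well-separated clouds in the $s$-wave regime, the transferred momentum is proportional to

$$\frac{a}{d^{3}}\left(1+K^2 d\,a\right),$$

where the wave number $K$ is obtained from images of each species expanded alone. The second term is due to collisions and dominates at large $d$. The recoil changes sign at $a=-1/(K^2d)$, which ties the scattering length to a measured distance.

A related competition between radiation pressure and a gradient force is known for a sphere in a spherical sound wave [7]. Other methods that avoid a density calibration use partial-wave interference at high collision energy [8] or measure ratios of scattering lengths [9]. Our proof uses the positive commutator method for repulsive potentials [10,11], the Galilean operator of dispersive theory [12], and Gerjuoy's momentum transfer theorem [13]. To our knowledge, the recoil law and the null method are new.

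This work is theoretical. The clouds in Ref. [1] were too close for the asymptotic law to apply, so we give no revised value of $a_{\rm bg}$.

Section II states and proves the many-body law. Section III treats resonant interactions and the determination of $a_{\rm bg}$.

## II. Dual-species expansion

### A. Model and recoil law

We work in the freely falling frame and set $\hbar=1$ until Sec. III. Species 1 has $N_1$ atoms of mass $m_1$, labeled $i$, and species 2 has $N_2$ atoms of mass $m_2$, labeled $j$. The reduced mass is $\mu$ and $\mathbf r_{ij}=\mathbf x_i-\mathbf x_j$. After release the Hamiltonian is

$$H=T+U+\lambda W,\qquad W=\sum_{i,j}V_{ij},\qquad V_{ij}=V(\mathbf r_{ij}).\tag{1}$$

Here $T$ is the kinetic energy and $U$ is the sum of the intraspecies pair potentials. All pair potentials are smooth, spherically symmetric, nonincreasing with distance, and zero beyond a range $r_0$. Their strength is unrestricted, and $V_0=\int V\,d^3r>0$.

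The parameter $\lambda$ tunes the interspecies interaction. The potential $\lambda V$ has scattering length $a$, scattering amplitude $f$, and momentum transfer cross section $\sigma(k)=\int(1-\cos\theta)|f|^2d\Omega$.

The initial state is $\tau_d\Psi$, where $\tau_d$ displaces species 1 by $d$ along a unit vector $\mathbf e$, and $\Psi$ is any normalized Schwartz function. An example is the product of the interacting ground states of two harmonic traps. We allow $\Psi$ to take values in an auxiliary Hilbert space, so thermal states in such traps are included by purification.

Let $\Psi_\lambda(t)=e^{-iHt}\tau_d\Psi$. The recoil is the total momentum gained by species 1 along $\mathbf e$,

$$\Pi=\lambda\int_0^\infty\langle\Psi_\lambda,F\Psi_\lambda\rangle\,dt,\qquad F=\sum_{i,j}F_{ij},\qquad F_{ij}=-\mathbf e\cdot\nabla V(\mathbf r_{ij}).\tag{2}$$

At late times it increases the relative velocity of the two centers of mass by $\Pi\,[1/(N_1m_1)+1/(N_2m_2)]$.

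Let $w(\mathbf u)$ be the probability density of the final relative velocity of an interspecies pair when $\lambda=0$, averaged over pairs. For independently prepared clouds,

$$w(\mathbf u)=\int n_1(\mathbf v+\mathbf u)\,n_2(\mathbf v)\,d^3v,$$

where $n_1,n_2$ are the normalized velocity distributions of each species expanded alone. Only pairs that approach along $\mathbf e$ can meet, so we define

$$c(u)=w(-u\mathbf e),\qquad I_n=\int_0^\infty u^nc(u)\,du .$$

**Theorem.** *Fix the atom numbers, masses, potentials and $\Psi$. There is $\lambda_0>0$ such that, for every $\Lambda>0$,*

$$\Pi=N_1N_2\left[\frac{4\pi aI_1}{\mu d^3}+\frac{\mu}{d^2}\int_0^\infty u^3\sigma(\mu u)\,c(u)\,du\right]+o\!\left(\frac{|\lambda|}{d^3}+\frac{\lambda^2}{d^2}\right)\tag{3}$$

*as $d\to\infty$, uniformly for $-\lambda_0\le\lambda\le\Lambda$.*

The uniformity matters because the two terms are comparable when $\lambda\sim1/d$. The intraspecies interactions enter only through $c(u)$, and the miscibility parameter does not appear.

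The rest of this section is the proof. Constants $C$ are independent of $d$, $t$ and $\lambda$, and $d\ge1+2r_0$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The ball of radius $r_0$ is $B$, and $\chi_{\alpha\beta}$ is the indicator that atoms $\alpha,\beta$ are within $r_0$ of each other.

### B. Expansion without interspecies forces

Let $H_0=T+U$. We need two standard facts.

First, for each Hamiltonian considered here, a solution $Y(t)$ with fixed Schwartz data obeys

$$\|\langle x\rangle^n\partial^\nu Y(t)\|\le C_{n,\nu}\langle t\rangle^n.\tag{4}$$

For $n=0$ this holds because Sobolev norms are equivalent to the conserved graph norms of powers of the Hamiltonian. It follows for all $n$ by induction, since $x^\gamma Y$ solves the same equation with a source containing one less power of $x$.

Second, repulsive short-range systems are asymptotically complete and have only the free channel [10,14]. That is, $\Xi^+=\lim_{t\to\infty}e^{iTt}e^{-iH_0t}\Xi$ exists in $L^2$ for every $\Xi$. For Schwartz $\Xi$, Eq. (4) and interpolation give convergence in every Sobolev norm.

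For a function $D$, let $w_{ij}[D]$ be the marginal of its momentum distribution in the variable $\mathbf u=\mathbf p_i/m_1-\mathbf p_j/m_2$. Thus $w$ is the average of $w_{ij}[\Psi^+]$ over pairs.

**Lemma 1.** *Let $\Xi,\Phi$ be Schwartz functions, possibly zero, and put*

$$D(t)=\partial^\nu\!\left(e^{-iH_0t}\Xi-e^{-iTt}\Phi\right),\qquad D^+=\partial^\nu(\Xi^+-\Phi).$$

*Let $\rho_t$ be the marginal of $|D(t)|^2$ in $\mathbf r_{ij}$, and $w_t(\mathbf u)=t^3\rho_t(t\mathbf u)$. Then $\{\rho_t\}_{t\le1}$ and $\{w_t\}_{t\ge1}$ are bounded in the Schwartz topology, and $w_t\to w_{ij}[D^+]$ in that topology.*

*Proof.* The claim for $t\le1$ follows from Eq. (4).

Let $\mathbf R$ be the vector between the two centers of mass, $M$ the associated reduced mass, and $q$ the remaining Jacobi coordinates. Then $\mathbf r_{ij}=\mathbf R+\boldsymbol\zeta(q)$, and $U$ depends only on $q$. The operator $\mathbf J=\mathbf R-t\mathbf p_R/M$ therefore satisfies

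$$\mathbf Je^{-iH_0t}=e^{-iH_0t}\mathbf R,\qquad \mathbf Je^{-iTt}=e^{-iTt}\mathbf R.$$

Its commutators with derivatives are constants, so every $\|J^\gamma D(t)\|$ is bounded in time.

Put $Z(\mathbf y,q)=t^{3/2}e^{-iMty^2/2}D(t;t\mathbf y,q)$. On $Z$, the operator $\mathbf J$ acts as $(i/M)\nabla_y$, and

$$w_t(\mathbf u)=\int\left|Z(\mathbf u-\boldsymbol\zeta(q)/t,\,q)\right|^2dq .$$

The embedding $H^2(\mathbb R^3)\subset L^\infty$, applied in $\mathbf y$ at fixed $q$, gives

$$|\partial^\kappa w_t(\mathbf u)|\le C\sum_{|\gamma|\le|\kappa|+2}\|J^\gamma D(t)\|^2.\tag{5}$$

So all derivatives of $w_t$ are bounded. By Eq. (4), all its moments are bounded for $t\ge1$. Interpolation between these bounds gives boundedness in the Schwartz topology.

Finally, $D(t)-e^{-iTt}D^+\to0$ in $L^2$. In free expansion the rescaled position density tends to the velocity density, so $w_t\to w_{ij}[D^+]$ in $L^1$. Bounded sets of Schwartz functions are precompact, which upgrades the convergence. ∎

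After the displacement, the density of $\mathbf r_{ij}$ is $\rho_t(\mathbf r-d\mathbf e)=t^{-3}w_t((\mathbf r-d\mathbf e)/t)$. Times $t\le1$ contribute less than any power of $1/d$ for $\mathbf r\in B$. For $t\ge1$ we substitute $u=d/t$ and use dominated convergence. This gives

$$\|\chi_{ij}\tau_dD(t)\|^2\le C(d+t)^{-3},\tag{6}$$

$$\lim_{d\to\infty}d^2\int_0^\infty\|\chi_{ij}\tau_dD(t)\|^2dt=|B|\int_0^\infty u\,w_{ij}[D^+](-u\mathbf e)\,du.\tag{7}$$

We also need continuity of $w_{ij}[D]$ in $D$. Define

$$\|D\|_*=\sum_{|\gamma|\le2,\ |\nu|\le4}\|R^\gamma\partial^\nu D\|.$$

The variable $\mathbf u$ equals $\mathbf p_R/M$ plus a linear function of the other momenta. The same Sobolev embedding, now in $\mathbf p_R$, gives

$$\langle u\rangle^8w_{ij}[D]+\sum_{|\nu|\le2}\langle u\rangle^4w_{ij}[\partial^\nu D]\le C\|D\|_*^2.\tag{8}$$

The bounds on $J^\gamma D(t)$ show that $\|\Psi^+\|_*<\infty$. By truncation and smoothing, $\Psi^+$ can be approximated in this norm by Schwartz functions.

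### C. Response to the interspecies forces

Let $\mathcal C$ be the set of configurations in which some two atoms are within $r_0$, and write $\|Y\|_{\mathcal C}^2=\int_0^\infty dt\int_{\mathcal C}|Y|^2$.

**Lemma 2.** *There is $\lambda_0>0$ with the following property for $-\lambda_0\le\lambda\le\Lambda$. Suppose $(i\partial_t-H)\xi=S$ and $\xi(0)=0$, where $S(t)$ is a continuous family of Schwartz functions supported in $\mathcal C$. Then*

$$\|\xi\|_{\mathcal C}\le C\|S\|_{L^2_tH^2}.\tag{9}$$

*Proof.* Let $g=\sum_{\alpha<\beta}m_\alpha m_\beta\langle\mathbf r_{\alpha\beta}\rangle$, summed over all pairs of atoms, and let $A=i[T,g]$. This is a first-order operator whose coefficients are bounded with all their derivatives. Since $\langle\mathbf r\rangle$ is convex and $\nabla^4\langle\mathbf r\rangle=-15\langle\mathbf r\rangle^{-7}$,

$$i[T,A]\ge\frac{15}{4}\sum_{\alpha<\beta}\frac{m_\alpha m_\beta}{\mu_{\alpha\beta}^2}\langle\mathbf r_{\alpha\beta}\rangle^{-7},\tag{10}$$

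where $\mu_{\alpha\beta}$ is the reduced mass of the pair.

Put $\mathbf b(\mathbf r)=\mathbf r/\langle\mathbf r\rangle$. A pair potential $v$ contributes

$$i[v(\mathbf r_{\alpha\beta}),A]=-\nabla v(\mathbf r_{\alpha\beta})\cdot\sum_n m_n\left[\mathbf b(\mathbf x_\alpha-\mathbf x_n)-\mathbf b(\mathbf x_\beta-\mathbf x_n)\right].$$

For repulsive $v$, the vector $-\nabla v$ is a nonnegative multiple of $\mathbf x_\alpha-\mathbf x_\beta$. Each summand is then nonnegative, because $\mathbf b$ is the gradient of a convex function. For $\lambda<0$, the interspecies terms are bounded in modulus by $C|\lambda|\sum\chi_{ij}$, and Eq. (10) absorbs them if $\lambda_0$ is small. Hence $i[H,A]\ge c_0\mathbf 1_{\mathcal C}$ with $c_0>0$.

Fix a time $t_1$. Let $X$ be the norm of $\xi$ in $L^2([0,t_1]\times\mathcal C)$ and let $\Sigma=\|S\|_{L^2_tH^2}$. For each $O\in\{1,H,A\}$,

$$\frac{d}{dt}\langle\xi,O\xi\rangle=\langle\xi,i[H,O]\xi\rangle+2\,\mathrm{Im}\langle\xi,OS\rangle.$$

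The function $OS$ is supported in $\mathcal C$, so the time integral of the last term is at most $CX\Sigma$ in modulus. The choices $O=1$ and $O=H$ give $\|\xi(t_1)\|_{H^1}^2\le CX\Sigma$. The choice $O=A$ then gives

$$c_0X^2\le|\langle\xi(t_1),A\xi(t_1)\rangle|+CX\Sigma\le CX\Sigma.$$

Dividing by $X$ and letting $t_1\to\infty$ proves the lemma. ∎

For a time-dependent function $Y$, define

$$[Y]^2=d^2\sum_{i,j}\sum_{|\nu|\le2}\int_0^\infty\|\chi_{ij}\partial^\nu Y\|^2dt.$$

Let $\delta[Y]$ solve $(i\partial_t-H)\delta=\lambda WY$ with $\delta(0)=0$, and put

$$Q[Y]=\lambda\int_0^\infty\Big(2\,\mathrm{Re}\langle Y,F\delta[Y]\rangle+\langle\delta[Y],F\delta[Y]\rangle\Big)dt.$$

Lemma 2 gives $\|\delta[Y]\|_{\mathcal C}\le C|\lambda|[Y]/d$. Since $\delta$ is linear in $Y$,

$$|Q[Y]-Q[Y']|\le C\lambda^2d^{-2}\big([Y]+[Y']\big)[Y-Y'].\tag{11}$$

Now let $\Psi_0(t)=\tau_de^{-iH_0t}\Psi$. By Eq. (6), $[\Psi_0]\le C$. The exact solution is $\Psi_\lambda=\Psi_0+\delta[\Psi_0]$, so the integral (2) converges and

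$$\Pi=\Pi_1+Q[\Psi_0],\qquad\Pi_1=\lambda\int_0^\infty\langle\Psi_0,F\Psi_0\rangle\,dt.\tag{12}$$

The term $\Pi_1$ follows from Lemma 1. Let $w_t$ now denote the pair average for $\Xi=\Psi$, $\Phi=0$, $\nu=0$. Integrating by parts in $\mathbf r$ and substituting $u=d/t$ gives

$$\Pi_1=\frac{\lambda N_1N_2}{d^3}\left[\int_0^d du\,u^2\!\int d^3r\,V(\mathbf r)\,(\mathbf e\cdot\nabla w_{d/u})\!\left(-u\mathbf e+\frac{u\mathbf r}{d}\right)+o(1)\right].$$

By dominated convergence, the bracket tends to $-V_0\int_0^\infty u^2c'(u)\,du=2V_0I_1$. Thus

$$\Pi_1=\frac{2\lambda V_0N_1N_2I_1}{d^3}+o(|\lambda|d^{-3}).\tag{13}$$

### D. Reduction to independent pairs

Given $0<\eta\le1$, choose a Schwartz function $\Phi$ with $\|\Psi^+-\Phi\|_*\le\eta$. Let $\Phi_0(t)=\tau_de^{-iTt}\Phi$. Equations (7) and (8) give $\limsup_{d\to\infty}[\Psi_0-\Phi_0]\le C\eta$. By Eq. (11), for large $d$,

$$|Q[\Psi_0]-Q[\Phi_0]|\le C\eta\lambda^2d^{-2},\tag{14}$$

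with $C$ independent of $\eta$. We keep $\Phi$ fixed until the end of Sec. II E, and constants may depend on it until then.

Let $\delta_{ij}$ be the wave scattered by one pair alone,

$$(i\partial_t-T-\lambda V_{ij})\,\delta_{ij}=\lambda V_{ij}\Phi_0,\qquad\delta_{ij}(0)=0.$$

Any other pair contains an atom $n\notin\{i,j\}$, which moves freely under this equation. Define $\mathbf J_n=\mathbf x_n-\mathbf d_n-t\mathbf p_n/m_n$, where $\mathbf d_n=d\mathbf e$ for species 1 and $\mathbf d_n=0$ for species 2. Then $J_n^\gamma\delta_{ij}$ solves the same equation with $\Phi$ replaced by $x_n^\gamma\Phi$. Duhamel's formula and Eq. (6) give

$$\|J_n^\gamma\delta_{ij}(t)\|_{H^2}\le C|\lambda|\int_0^t\frac{dt'}{(d+t')^{3/2}}\le C|\lambda|\,d^{-3/2}\min(t,d).$$

The argument leading to Eq. (5), applied in the variable $\mathbf x_n$, shows that for any function $Y$ and any atom $\alpha\ne n$,

$$\|\chi_{\alpha n}Y\|^2\le C\min(1,t^{-3})\sum_{|\gamma|\le2}\|J_n^\gamma Y\|^2.$$

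Combining the last two estimates, we obtain for every pair $\{\alpha,\beta\}\ne\{i,j\}$ and $|\nu|\le2$

$$\int_0^\infty\|\chi_{\alpha\beta}\partial^\nu\delta_{ij}\|^2dt\le C\lambda^2d^{-3}(1+\ln d).\tag{15}$$

The remainder $\xi=\delta[\Phi_0]-\sum_{i,j}\delta_{ij}$ satisfies

$$(i\partial_t-H)\,\xi=\sum_{i,j}(H-T-\lambda V_{ij})\,\delta_{ij}.$$

Each term on the right involves a pair other than $\{i,j\}$. Equations (9) and (15) therefore give $\|\xi\|_{\mathcal C}=o(|\lambda|/d)$.

Using Eq. (15) once more, we see that on the support of $F_{ij}$ the functions $\delta[\Phi_0]$ and $\delta_{ij}$ differ by $o(|\lambda|/d)$ in space-time $L^2$ norm. In particular $\chi_{ij}\delta_{ij}$ has norm $O(|\lambda|/d)$. It follows that

$$Q[\Phi_0]=\sum_{i,j}Q_{ij}+o(\lambda^2d^{-2}),\tag{16}$$

$$Q_{ij}=\lambda\int_0^\infty\Big(\langle\Phi_0+\delta_{ij},F_{ij}(\Phi_0+\delta_{ij})\rangle-\langle\Phi_0,F_{ij}\Phi_0\rangle\Big)dt.$$

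### E. Recoil of a single pair

Each $Q_{ij}$ is a two-body quantity. All coordinates except $\mathbf r=\mathbf r_{ij}$ evolve freely and drop out. We regard $\Phi$ as a function $\phi(\mathbf r)$ with values in the $L^2$ space of those coordinates. With $\hat\phi(\mathbf k)=\int e^{-i\mathbf k\cdot\mathbf r}\phi\,d^3r$,

$$w_{ij}[\Phi](\mathbf u)=\mu^3\|\hat\phi(\mu\mathbf u)\|^2/(2\pi)^3.$$

Let $\psi(t)$ and $\psi_0(t)$ evolve from $\phi(\mathbf r-d\mathbf e)$ with and without the potential $\lambda V$. Restricted to $B$, both are square integrable in time. Their transforms $\tilde\psi(E)=\int_0^\infty e^{iEt}\psi\,dt$ obey the Lippmann–Schwinger equation on $B$,

$$\tilde\psi=L_E\tilde\psi_0,\qquad L_E=(1+\lambda G_EV)^{-1},\qquad G_E(\mathbf r,\mathbf r')=\frac{\mu}{2\pi}\frac{e^{ik|\mathbf r-\mathbf r'|}}{|\mathbf r-\mathbf r'|}.$$

Here $k=\sqrt{2\mu E}$, with $\mathrm{Im}\,k>0$ for $E<0$.

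We claim that

$$\|L_E-1\|\le C|\lambda|\qquad\text{for all real }E.\tag{17}$$

The operator $G_EV$ on $L^2(B)$ is compact, depends continuously on $E$, and tends to zero in norm as $|E|\to\infty$ [15]. After decreasing $\lambda_0$, the Neumann series proves the claim for $|\lambda|\le\lambda_0$.

For $\lambda>0$ it suffices to exclude a null vector of $1+\lambda G_EV$. At $E\le0$ this follows from the positivity of $G_E$ and $V$. At $E>0$ a null vector would give a purely outgoing solution, which vanishes by flux conservation and the absence of positive eigenvalues [15]. Continuity and compactness then give Eq. (17).

The scattering amplitude is $f=-(\mu\lambda/2\pi)\int e^{-i\mathbf k'\cdot\mathbf r}\,V\,L_Ee^{i\mathbf k\cdot\mathbf r}\,d^3r$. Equation (17) therefore also yields

$$a=\frac{\mu\lambda V_0}{2\pi}+O(\lambda^2),\qquad\sigma(k)\le C\lambda^2.\tag{18}$$

Next we find the incident wave. We have

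$$\tilde\psi_0(E,\mathbf r)=-i\int G_E(\mathbf r,\mathbf r'+d\mathbf e)\,\phi(\mathbf r')\,d^3r'.$$

At fixed $E<0$, $d\,\tilde\psi_0\to0$. At fixed $E>0$,

$$d\,e^{-ikd}\,\tilde\psi_0(E,\mathbf r)\to-\frac{i\mu}{2\pi}\,e^{-ik\mathbf e\cdot\mathbf r}\,\hat\phi(-k\mathbf e).\tag{19}$$

The squared norm of this limit in $L^2(dE/2\pi;B)$ is $|B|\int u\,w_{ij}[\Phi](-u\mathbf e)\,du$. By Plancherel's theorem and Eq. (7), this is also the limit of the squared norms of $d\,\tilde\psi_0$. Pointwise convergence together with convergence of norms implies convergence in $L^2$.

Plancherel's theorem also gives

$$Q_{ij}=\frac{\lambda}{2\pi}\int\big\langle\tilde\psi_0,\,(L_E^\dagger F_{ij}L_E-F_{ij})\,\tilde\psi_0\big\rangle\,dE.$$

The operator in parentheses is $O(\lambda)$ by Eq. (17). We may thus insert the limit (19) at a cost $o(\lambda^2d^{-2})$, uniformly in $\lambda$.

For a plane wave the term $F_{ij}$ gives zero, since $\int\nabla V=0$. The other term is given by the momentum transfer theorem [13]. It states that the scattering state $\psi_k$ of unit amplitude incident along $-\mathbf e$ satisfies

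$$-\lambda\int|\psi_k|^2\,\mathbf e\cdot\nabla V\,d^3r=k^2\sigma(k)/\mu.$$

With $k=\mu u$, we conclude that

$$Q_{ij}=\frac{\mu}{d^2}\int_0^\infty u^3\sigma(\mu u)\,w_{ij}[\Phi](-u\mathbf e)\,du+o(\lambda^2d^{-2}).\tag{20}$$

It remains to remove the approximation $\Phi$. The Cauchy–Schwarz inequality and Eq. (8) give $|w_{ij}[\Phi]-w_{ij}[\Psi^+]|\le C\eta\langle u\rangle^{-8}$, with $C$ independent of $\eta$. By Eq. (18), replacing $\Phi$ with $\Psi^+$ in Eq. (20) costs at most $C\eta\lambda^2d^{-2}$.

Since $\eta$ is arbitrary, Eqs. (14), (16) and (20) identify $Q[\Psi_0]$ with the second term of Eq. (3). In Eq. (13) we may replace $2\lambda V_0$ by $4\pi a/\mu$, with an error $O(\lambda^2d^{-3})$. This proves the theorem. ∎

## III. Tunability of the recoil

### A. Resonant interactions

A Feshbach resonance lies outside the class of potentials in Eq. (1). For one pair, however, the resonant problem can be solved exactly at finite $d$.

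Consider an interaction that scatters only in the $s$ wave, with an arbitrary amplitude $f(k)$. Let the relative motion start in a smooth, normalized, spherically symmetric packet $\phi(\mathbf r-d\mathbf e)$ whose compact support lies outside the interaction region. On this support, the scattering states with incoming boundary conditions are $e^{i\mathbf k\cdot\mathbf r}+f^*e^{-ikr}/r$.

The mean value property of the Helmholtz equation gives

$$\int\frac{e^{ikr}}{r}\,\phi(\mathbf r-d\mathbf e)\,d^3r=\hat\phi(k)\,\frac{e^{ikd}}{d}.$$

The final momentum amplitude is therefore

$$\hat\phi(k)\left[e^{-ikd\cos\theta}+f(k)\,e^{ikd}/d\right],$$

where $\theta$ is measured from $\mathbf e$. Any bound component has zero relative velocity and does not contribute to the recoil.

Only the interference term carries mean momentum. The angular average of $\cos\theta\,e^{ix\cos\theta}$ is $ij_1(x)$, with $j_1(x)=\sin x/x^2-\cos x/x$. Let $\langle\cdot\rangle_k$ denote the average with weight $|\hat\phi|^2/(2\pi)^3$. Then, exactly,

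$$\begin{aligned}\Pi_{\rm pair}&=-\frac{2\hbar}{d}\Big\langle k\,j_1(kd)\,\mathrm{Im}\big[fe^{ikd}\big]\Big\rangle_k\\&=\frac{\hbar}{d^2}\Big\langle\mathrm{Im}\big[f(1+e^{2ikd})\big]\Big\rangle_k-\frac{\hbar}{d^3}\Big\langle k^{-1}\mathrm{Re}\big[f(1-e^{2ikd})\big]\Big\rangle_k.\end{aligned}\tag{21}$$

Suppose that $f$ is smooth on $k\ge0$ with polynomially bounded derivatives. The oscillating terms are $d^{-2}$ and $d^{-3}$ times Fourier integrals whose integrands vanish at threshold as $k^2$ and $k$, respectively. Integration by parts shows that both are $O(d^{-5})$.

For $f=-a/(1+ika)$ with any fixed finite $a$, this gives

$$\Pi_{\rm pair}=\frac{\hbar a}{d^3}\left\langle\frac{k^{-1}+k\,d\,a}{1+k^2a^2}\right\rangle_k+O(d^{-5}).\tag{22}$$

For an isotropic distribution, $4\pi I_1$ and $4\pi I_3$ are the means of $1/u$ and $u$. With $\sigma=4\pi|f|^2$, Eq. (22) then reproduces Eq. (3) per pair when $k|a|\ll1$.

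### B. Background scattering length

We return to the many-body law and assume $I_1>0$. By Eq. (17), as $\lambda\to0$,

$$\sigma(k)=4\pi a^2\,[s(k)+O(\lambda)].$$

The Born form factor $s(k)$ is positive and equals $1+O(k^2r_0^2)$. Define

$$K^2=\frac{\mu^2}{\hbar^2I_1}\int_0^\infty u^3s(\mu u/\hbar)\,c(u)\,du,\qquad a_*=-\frac{1}{K^2d}.\tag{23}$$

In the ultracold regime $s\simeq1$, and $K^2\simeq\mu^2I_3/(\hbar^2I_1)$.

Tune $\lambda$ so that $a=x\,a_*$ with $x$ fixed. Then $\lambda=O(1/d)$, and the uniform error bound in Eq. (3) gives

$$\lim_{d\to\infty}d^4\,\Pi=\frac{4\pi\hbar^2N_1N_2I_1}{\mu K^2}\;x(x-1).\tag{24}$$

The recoil thus reverses twice, at $a=0$ and asymptotically at $a=a_*$. The clouds are drawn together between these points. Beyond $a_*$ they are pushed apart by collisions, even though their interaction is attractive.

The value $a_*$ depends only on $d$ and on the shape of $c(u)$. Atom numbers and the normalization of the images cancel. For axially symmetric traps, $c(u)$ can be obtained from single-species images by Abel inversion. The recoil must be evaluated for the whole cloud, including scattered atoms.

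Near an isolated resonance, $a(B)=a_{\rm bg}(B-B_z)/(B-B_0)$, with pole $B_0$ and zero crossing $B_z$. If the second reversal occurs at the field $B_*$, then $a(B_*)=a_*$ reads

$$K^2d=\frac{1}{a_{\rm bg}}\left(\frac{B_0-B_z}{B_*-B_z}-1\right).\tag{25}$$

A plot of $K^2d$ against $1/(B_*-B_z)$ is a straight line. Its intercept gives $a_{\rm bg}$, and its slope then gives the resonance width.

To illustrate the scales for ³⁹K–⁸⁷Rb, take a Gaussian relative velocity distribution with standard deviation $v_0$ per axis. Then $K^2=2\mu^2v_0^2/\hbar^2$. For $v_0=3$ mm/s and $d=30$ µm, we find $a_*\approx-195\,a_0$. With the parameters of Ref. [1], this value lies about 0.15 G below the pole and within the reported tuning range. At $a=+195\,a_0$, collisions would double the mean-field recoil. The signal is small: with $10^5$ Rb atoms, each term corresponds to a K velocity of about 40 µm/s, so long expansion times are needed.

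These numbers extrapolate beyond what we have proved. The theorem is a limit at fixed atom numbers, its constants and $\lambda_0$ depend on those numbers, and it supplies no rate of convergence. Equation (21) covers the resonance only for one pair. For large clouds near resonance, we expect Eq. (25) to hold when the accumulated interspecies mean-field phase is small, but we have not proved this. In the example that phase is about 0.4 rad.

## IV. Summary

We have derived the recoil of two expanding atomic clouds at large separation from the many-body Schrödinger equation. The law (3) allows correlated or thermal initial states and repulsive interactions of any strength, and it has no adjustable parameter. It contains a collisional term that is absent from the mean-field and collisionless descriptions used so far and that dominates at large separation. For a single pair, Eq. (21) gives the recoil exactly for any $s$-wave amplitude.

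The cancellation between the two terms offers a determination of the background scattering length from a distance, single-species velocity profiles and magnetic field values. Error bounds uniform in the atom number, and the regime of nearly touching clouds studied in Ref. [1], remain open.
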